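\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\mft}{{\mathfrak t}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Gr}{{\mathrm{Gr}}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{The GKM graphs of Wolf spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the GKM graphs of torus actions on Wolf spaces among all abstract GKM graphs with quaternionic structure. Up to a canonical double cover, a graph of valence at least four is of this kind if and only if its edges have positive degree and its complex $2$-faces are toric or have one of two exceptional shapes. No GKM$_3$ condition is needed. This extends and corrects a theorem of Goertsches and Loiudice, whose list lacks the Wolf spaces of types $D$ and $E$. We apply the result to almost quaternionic manifolds with monotone symplectic twistor space.
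\end{abstract}

\maketitle

\section{Introduction}

A torus action of GKM type \cite{GKM} is recorded by a labelled graph, made of its fixed points and invariant $2$-spheres, from which the rational cohomology ring of the manifold can be computed. Rigidity questions for geometric structures can thereby be turned into classification problems for graphs, as was done for positive curvature in \cite{GW}.

For almost quaternionic manifolds this approach was taken by Goertsches and Loiudice \cite{GL}. They defined \emph{quaternionic structures} on abstract GKM graphs, in which the edges at each vertex come in pairs whose labels add up to a \emph{quaternionic weight}. A $2$-face is \emph{quaternionic} if it is spanned by such a pair, and \emph{complex} otherwise. The model examples are the graphs of the Wolf spaces, the compact quaternion-K\"ahler symmetric spaces. The main theorem of \cite{GL} concerns GKM$_3$ graphs in which every quaternionic $2$-face is a biangle or a noncomplex triangle and every complex $2$-face is a triangle or a quadrangle. It asserts that all these graphs come from $\HH P^n$ or $\Gr_2(\CC^{n+2})$.

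That list is incomplete: the Wolf spaces of types $D$ and $E$ satisfy the same assumptions, see Remark \ref{rem:error}. Those of types $B$, $F$ and $G$ are excluded by the GKM$_3$ condition. In this paper we remove the GKM$_3$ condition, weaken both assumptions on the $2$-faces, and obtain a criterion that is necessary and sufficient and covers every Wolf space.

We work on the \emph{twistor graph}, a covering on which all weights have well-defined signs. Along an edge, the quaternionic weight drops by an integer multiple of the label. This integer is the \emph{degree} of the edge, and the graph is \emph{positive} if all degrees are positive. This holds for instance if all quaternionic $2$-faces are biangles or triangles. A $2$-face is \emph{toric} if it is the graph of a smooth toric surface, with any number of vertices. Besides these we allow two \emph{exceptional} shapes, supported on a parallelogram and a hexagon, see Definition \ref{def:exceptional}.

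\begin{theorem}\label{thm:intro}
Let $\Gamma$ be a connected abstract GKM graph of valence at least four with a quaternionic structure. The following are equivalent.
\begin{enumerate}
\item $\Gamma$ is positive, and for some quaternionic connection every complex $2$-face of its twistor graph is toric or exceptional.
\item $\Gamma$ is the GKM graph of a torus action on a Wolf space by quaternion-K\"ahler automorphisms, or the twistor graph of such a graph.
\end{enumerate}
\end{theorem}

The torus may have any rank, and neither half of (1) can be dropped, see Examples \ref{ex:cube} and \ref{ex:D4}. The proof reconstructs a root system from the graph. In the setting of \cite{GL} it yields the complete list (Corollary \ref{cor:gkm3}): one has to add the Grassmannians $\widetilde{\Gr}_4(\RR^{2r})$ of oriented $4$-planes, $r\geq4$, and the Wolf spaces of $E_6$, $E_7$ and $E_8$.

As a geometric consequence, consider a GKM action on an almost quaternionic manifold of dimension at least eight whose twistor space is monotone symplectic. We show in Corollary \ref{cor:symplectic} that its graph is that of a Wolf space, provided that any three linearly dependent weights at a fixed point are collinear. This condition holds for all GKM$_3$ actions, and for the action of a maximal torus on any Wolf space. We do not know whether it can be omitted.

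Proofs of the LeBrun--Salamon conjecture, that every positive quaternion-K\"ahler manifold is a Wolf space, have recently appeared in the preprints \cite{OpenAI,HLW}. They use the algebraic geometry of the twistor space and do not apply to abstract graphs or to nonintegrable structures; we make no use of them. The four-dimensional precursor of Corollary \ref{cor:symplectic} is the theorem of Fine and Panov \cite{FP} on circle-invariant fat bundles. For general monotone Hamiltonian GKM$_3$ spaces, finiteness results are proved in \cite{KSZ}. Holmes \cite{Holmes} determined the graphs of Hamiltonian GKM spaces whose pseudoindex is at least the complex dimension; for twistor spaces it is in general only about half the dimension. The linear independence of the isotropy weights of symmetric spaces is studied by Kuroki and Solomadin \cite{KS}.

\section{Quaternionic GKM graphs and twistor graphs}

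Let $T$ be a torus with character lattice $\Lambda\subset\mft^*$. Graphs are finite and have no loops, and $\Gamma$ is always connected. An oriented edge $e$ has initial vertex $i(e)$, terminal vertex $t(e)$ and reverse $\bar e$, and $E_v$ is the set of edges starting at $v$. A \emph{connection} is a family of bijections $\nabla_e\colon E_{i(e)}\to E_{t(e)}$ with $\nabla_ee=\bar e$ and $\nabla_{\bar e}=\nabla_e^{-1}$. The following is a reformulation of \cite[Definition 4.5]{GL}.

\begin{definition}
Let $\Gamma$ be a $2n$-valent graph with edge labels in $\Lambda/\pm1$ that are pairwise linearly independent at every vertex. A \emph{quaternionic structure} consists of an element $\lambda(v)\in\Lambda/\pm1$ and a partition of $E_v$ into pairs $\{e,e'\}$, for every vertex $v$, subject to two conditions.
\begin{enumerate}
\item For each lift $\lambda\in\Lambda$ of $\lambda(v)$, the labels at $v$ have lifts $\alpha(e)\in\Lambda$, necessarily unique, with $\alpha(e)+\alpha(e')=\lambda$.
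\item There is a connection $\nabla$ that maps pairs to pairs and has the following property. If the lifts at the ends of an edge $e$ are chosen such that $\alpha(\bar e)=-\alpha(e)$, then $\alpha(\nabla_ef)-\alpha(f)\in\ZZ\alpha(e)$ for all $f\in E_{i(e)}$.
\end{enumerate}
We call such a connection \emph{quaternionic}. The graph is GKM$_3$ if any three labels at a vertex are linearly independent; in that case $\nabla$ is unique.
\end{definition}

The pairs $(v,\lambda)$, where $\lambda$ lifts $\lambda(v)$, are the vertices of a double cover $\tilde\Gamma\to\Gamma$, in which edges are lifted so that $\alpha(\bar e)=-\alpha(e)$. The \emph{twistor graph} $X$ is a connected component of $\tilde\Gamma$. Thus either $X=\tilde\Gamma$, or $X$ maps isomorphically to $\Gamma$. For a GKM action on an almost quaternionic manifold, $\tilde\Gamma$ is the graph of the twistor space without its vertical edges, cf.\ \cite[Remark 4.7]{GL}.

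Every vertex $z$ of $X$ has a weight $\lambda(z)\in\Lambda$, and every oriented edge has a label $\alpha(e)\in\Lambda$. By (1), no label at $z$ is proportional to $\lambda(z)$. We lift $\nabla$ to $X$ and define integers $p(e,f)$ and $a(e)$ by
\[
\alpha(\nabla_ef)=\alpha(f)-p(e,f)\alpha(e),\qquad \lambda(t(e))=\lambda(i(e))-a(e)\alpha(e).
\]
They satisfy $a(\bar e)=a(e)$ and
\begin{equation}\label{eq:sum}
p(e,f)+p(e,f')=a(e),\qquad p(e,e)=2,\qquad p(e,e')=a(e)-2.
\end{equation}

\begin{definition}
The integer $a(e)$ is the \emph{degree} of $e$. We call $\Gamma$ \emph{positive} if $a(e)\geq1$ for all $e$.
\end{definition}

Degrees do not depend on the connection. If $\Gamma$ is positive, then $X$ has no multiple edges, as these would have proportional labels.

A \emph{corner} $(e,f)$ consists of two distinct edges at a vertex. It is \emph{quaternionic} if $f=e'$ and \emph{complex} otherwise. Its \emph{$2$-face} is the periodic path given by $e_{-1}=\bar f$, $e_0=e$ and $e_{j+1}=\nabla_{e_j}\bar e_{j-1}$. This makes sense in both $\Gamma$ and $X$; unless stated otherwise we work in $X$. The corners of a $2$-face are all quaternionic or all complex, and we name the face accordingly. With $\alpha_j=\alpha(e_j)$ and $p_j=p(e_j,\bar e_{j-1})$ we have
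\begin{equation}\label{eq:face}
\alpha_{j-1}+\alpha_{j+1}=-p_j\alpha_j .
\end{equation}
Hence the pairs $(\alpha_{j-1},\alpha_j)$ are equally oriented bases of one lattice of rank two.

\begin{definition}
A $2$-face is \emph{toric} if during one period the vectors $\alpha_j$ turn around the origin exactly once.
\end{definition}

In that case the $\alpha_j$ span the fan of a smooth complete toric surface, whose invariant curves have self-intersection numbers $p_j$. If $\ell$ is the length of the face, then by \cite[Section 2.5]{Fulton} we have $\sum p_j=12-3\ell$, and up to cyclic permutation
\begin{equation}\label{eq:toric}
\begin{cases}
(p_j)=(1,1,1)&\text{if }\ell=3,\\
(p_j)=(0,d,0,-d)\text{ for some }d&\text{if }\ell=4,\\
p_j=-1\text{ for some }j&\text{if }\ell\geq5.
\end{cases}
\end{equation}
Faces of length three or four are always toric, since each step turns by less than $\pi$. We call a quadrangle with all $p_j=0$ a \emph{rectangle}. From $\sum a(e_j)\alpha_j=0$ we see that the edges of a triangle have equal degrees, as do opposite edges of a rectangle. If $\Gamma$ is positive, then $\lambda$ identifies every toric face with the boundary of a convex polygon.

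\begin{definition}\label{def:exceptional}
Let $k\in\{2,3\}$, and let $y_j$, $j\in\ZZ/2k$, be vertices of $X$ whose weights are the consecutive vertices of an affinely regular $2k$-gon. Consider a $2$-face with vertex sequence
\[
y_0,\ y_2,\ y_1,\ y_3,\ y_2,\ y_4,\ \ldots
\]
in which all \emph{sides} $y_jy_{j+1}$ have the same degree $s\geq1$ and all \emph{diagonals} $y_jy_{j+2}$ have degree $ks$. It is \emph{of type $B$} if $k=2$. It is \emph{of type $G$} if $k=3$, $s=1$, and the hexagon is centered at the origin. Faces of type $B$ or $G$ are called \emph{exceptional}.
\end{definition}

\begin{figure}[h]
\begin{tikzpicture}[scale=1.1]
\foreach \j in {0,...,3}{
 \draw[very thick] ({90*\j}:1)--({90*\j+90}:1);
 \draw ({90*\j}:1)--({90*\j+180}:1);
 \fill ({90*\j}:1) circle (2pt);
 \node at ({90*\j}:1.3) {$y_{\j}$};}
\begin{scope}[xshift=4cm]
\foreach \j in {0,...,5}{
 \draw[very thick] ({60*\j}:1)--({60*\j+60}:1);
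 \draw ({60*\j}:1)--({60*\j+120}:1);
 \fill ({60*\j}:1) circle (2pt);
 \node at ({60*\j}:1.3) {$y_{\j}$};}
\end{scope}
\end{tikzpicture}
\caption{The exceptional $2$-faces of types $B$ and $G$}
\end{figure}

\begin{remark}\label{rem:exceptional}
Relative to the center of the polygon, the weights satisfy $\lambda(y_{j-1})+\lambda(y_{j+1})=(k-2)\lambda(y_j)$. Together with \eqref{eq:face} this gives $p_j=1$ on the sides and $p_j=k$ on the diagonals. Every corner of the face consists of a side and a diagonal, with labels $\alpha$ and $\beta$, say. In type $B$ the second side at this vertex has label $2\beta-\alpha$, and it also forms a corner of the face with the diagonal. In type $G$ we have $\alpha=3\beta-\lambda(y_j)$; the two sides at $y_j$ form a quaternionic pair, and so do the two diagonals.
\end{remark}

Convexity of toric faces bounds the numbers $p(e,f)$, an idea also used in \cite{KSZ}. We need the following form of it.

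\begin{lemma}\label{lem:convex}
If $\Gamma$ is positive and the $2$-face of $(e,f)$ is toric or exceptional, then $p(e,f)\leq a(e)$.
\end{lemma}

\begin{proof}
For exceptional faces see Remark \ref{rem:exceptional}. In the toric case let $z=i(e)$. The polygon lies in $\lambda(z)-\RR_{\geq0}\alpha(e)-\RR_{\geq0}\alpha(f)$. As $a(\nabla_ef)\geq1$, it contains the point
\begin{equation}\label{eq:point}
\lambda(t(e))-\alpha(\nabla_ef)=\lambda(z)-\alpha(f)-\bigl(a(e)-p(e,f)\bigr)\alpha(e).
\end{equation}
The claim follows.
\end{proof}

\section{The Wolf spaces}

Let $R$ be a reduced irreducible root system of rank at least two, scaled so that long roots have squared length $2$. For a long root $\theta$ put
\[
R_\theta=\{\alpha\in R\mid(\alpha,\theta)=1\}.
\]
This set is divided into pairs by $\alpha'=\theta-\alpha$. Let $X(R)$ be the graph whose vertices are the long roots, with an edge labelled $\alpha$ from $\theta$ to $s_\alpha\theta$ for each $\alpha\in R_\theta$. We put $\lambda(\theta)=\theta$ and transport along this edge by the reflection $s_\alpha$. Then
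\[
a(\alpha)=\frac{2}{(\alpha,\alpha)}\in\{1,2,3\},\qquad p(\alpha,\beta)=\frac{2(\alpha,\beta)}{(\alpha,\alpha)}.
\]

Let $G$ be the compact adjoint group with root system $R$ and $G/H$ its Wolf space \cite{Wolf}. The roots of $H$ are $\pm\theta$ and those orthogonal to $\theta$. By the description of the GKM graphs of homogeneous spaces in \cite[Theorem 2.4]{GHZ}, the quotient $\Gamma(R)=X(R)/\pm1$ is the graph of the maximal torus action on $G/H$. Its quaternionic structure is the one above, cf.\ \cite[Section 6]{GL}. The classical root systems give $\Gr_2(\CC^{n+2})$ in type $A$, $\HH P^n$ in type $C$, and $\widetilde{\Gr}_4(\RR^{n+4})$ in types $B$ and $D$.

A homomorphism from $T$ to the maximal torus of $G$ is the same as a homomorphism $\varphi\colon\ZZ R\to\Lambda$. The resulting action is GKM precisely if, for every long root $\theta$, the vectors $\varphi(\alpha)$, $\alpha\in R_\theta$, are pairwise linearly independent. For such $\varphi$ we write $\Gamma(R,\varphi)$ and $X(R,\varphi)$ for the graphs obtained by applying $\varphi$ to all labels and weights. The second is the twistor graph of the first. After forgetting signs, it is also a GKM graph with quaternionic structure in its own right, and is its own twistor graph.

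\begin{proposition}\label{prop:wolf}
\begin{enumerate}
\item Every complex $2$-face of $X(R,\varphi)$ is a triangle, a rectangle, or exceptional. Exceptional faces occur exactly for $B_r$ with $r\geq3$, $F_4$ and $G_2$.
\item The quaternionic $2$-faces of $X(R,\varphi)$ are hexagons, quadrangles or triangles, according to whether their edges have degree $1$, $2$ or $3$. In $\Gamma(R,\varphi)$ they become noncomplex triangles, biangles and complex triangles in the sense of \cite{GL}.
\item If $R$ is of type $A$, $C$, $D$ or $E$, then $\Gamma(R)$ is GKM$_3$. In the other cases no $\Gamma(R,\varphi)$ is GKM$_3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\alpha,\beta\in R_\theta$ form a complex corner. Then $(\alpha,\beta)\geq0$, as otherwise $\alpha+\beta$ would be a root with $(\alpha+\beta,\theta)=2$, hence equal to $\theta$. The face has vertex sequence $\theta,s_\beta\theta,s_\beta s_\alpha\theta,\ldots$. It is a rectangle if $(\alpha,\beta)=0$. If $(\alpha,\beta)>0$ and both roots have degree $a$, it is the triangle $\theta,\theta-a\beta,\theta-a\alpha$.

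In the remaining case we may assume $(\alpha,\alpha)=2$, $(\beta,\beta)=2/k$ and $(\alpha,\beta)=1$, with $k\in\{2,3\}$. Then $s_\beta s_\alpha$ is a rotation by $\pi/k$, and $s_\beta$ fixes $s_\alpha\theta=\theta-\alpha$. With $y_j=(s_\beta s_\alpha)^j\theta$ we get $y_1=s_\alpha\theta$ and $y_2=s_\beta\theta$. So the face is exceptional; note that $k=3$ occurs only for $G_2$, where the hexagon is centered at the origin. Since $(\alpha,\beta)+(\alpha,\beta')=1$, this case arises whenever $R_\theta$ contains roots of both lengths. This proves (1).

The roots $\alpha$ and $\alpha'$ have the same degree $a$. Hence the labels of a quaternionic face satisfy $\alpha_{j-1}+\alpha_{j+1}=(2-a)\alpha_j$. For $a=1,2,3$ this gives $\alpha_{j+3}=-\alpha_j$, $\alpha_{j+2}=-\alpha_j$ and $\alpha_{j+3}=\alpha_j$, respectively. The vertices of the face are $\alpha_j-\alpha_{j-1}$, and (2) follows.

In types $A$, $C$, $D$ and $E$, the set $R_\theta$ lies on a sphere in an affine hyperplane that misses the origin. No three of its points are collinear, so any three are linearly independent. In the other types an exceptional face gives three coplanar labels at a vertex.
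\end{proof}

\begin{remark}\label{rem:error}
By the proposition, $\Gamma(R)$ satisfies all assumptions of \cite[Theorem 7.1]{GL} if $R$ is of type $D$ or $E$. The smallest new case is $\widetilde{\Gr}_4(\RR^8)$, with
\[
\theta=\eps_1+\eps_2,\qquad R_\theta=\{\eps_i\pm\eps_j\mid i=1,2,\ j=3,4\}.
\]
Its graph is $8$-valent with $12$ vertices, whereas the $8$-valent graphs of $\HH P^4$ and $\Gr_2(\CC^6)$ have $5$ and $15$ vertices. It is thus a counterexample to that theorem and to \cite[Corollary 7.9]{GL}.

The gap is in the proof of \cite[Proposition 7.8]{GL}. There, the edge from $v_{13}$ to one of $v_{15}$, $v_{25}$ is taken to have label $\pm(\alpha_3-\alpha_5)$. If it ends in $v_{25}$, however, its label is $\pm(\lambda-\alpha_3-\alpha_5)$. This happens for $\alpha_3=\eps_1+\eps_3$, $\alpha_4=\eps_1+\eps_4$, $\alpha_5=\eps_1-\eps_3$.
\end{remark}

\begin{lemma}\label{lem:transitive}
Let $S\subset R_\theta$ be invariant under $\alpha\mapsto\alpha'$ and under the stabilizer of $\theta$ in the Weyl group. If $S$ contains a root of each length occurring in $R_\theta$, then $S=R_\theta$.
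\end{lemma}

\begin{proof}
Let $\theta$ be the highest root and $J$ the set of simple roots orthogonal to it. By \cite[Lemma 1]{ABS}, two roots outside the span of $J$ are conjugate under the Weyl group of $J$ if they have the same length and the same coefficients at the simple roots not in $J$. For the roots in $R_\theta$ these coefficients add up to one. Outside type $A$ there is only one simple root not in $J$. In type $A$ there are two, and $\alpha\mapsto\alpha'$ interchanges the two possibilities.
\end{proof}

The construction of $X(R)$ has a useful variant. Let $\theta$ be a vector and $S$ a set of pairwise nonproportional roots that is divided into pairs with sum $\theta$. Take as vertices the images $w(\theta,S)$ under the group generated by the $s_\alpha$, $\alpha\in S$, and let the edge labelled $\gamma\in wS$ lead to $s_\gamma w(\theta,S)$. In the next two examples this graph is invariant under $-1$, and the quotient is a GKM$_3$ graph with quaternionic structure.

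\begin{example}\label{ex:cube}
In $B_3$ take $\theta=\eps_1$ and $S=\{\eps_2,\eps_1-\eps_2,\eps_3,\eps_1-\eps_3\}$. Three of the four complex corners at a vertex are orthogonal and give rectangles. The fourth gives a triangle, because $s_{\eps_2-\eps_3}$ preserves $(\theta,S)$. The degrees are $0$ and $1$. So positivity in Theorem \ref{thm:intro} cannot even be weakened to $a\geq0$.
\end{example}

\begin{example}\label{ex:D4}
In $D_4$ let $S$ consist of three of the four pairs in $R_\theta$. The graph is $6$-valent and all degrees are one. Its quaternionic $2$-faces are noncomplex triangles, since $s_\alpha s_{\alpha'}s_\alpha=s_\theta$ maps $(\theta,S)$ to $(-\theta,-S)$. The only Wolf graphs with this valence and these degrees are those of $A_4$. They have three edges at a vertex with $p=1$ for any two of them, which does not happen in $D_4$. So our graph is not even a covering of a Wolf graph, and the assumption on complex faces cannot be dropped.
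\end{example}

\section{The main result}

In the notation just introduced, Theorem \ref{thm:intro} consists of Proposition \ref{prop:wolf} and the following statement.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a positive $2n$-valent GKM graph with quaternionic structure, $n\geq2$. Assume that for some quaternionic connection every complex $2$-face of $X$ is toric or exceptional. Then $\Gamma$ is isomorphic to $\Gamma(R,\varphi)$ or $X(R,\varphi)$ for some $R$ and $\varphi$. The first case occurs if and only if $\tilde\Gamma$ is connected.
\end{theorem}

We fix such a graph and connection. For edges $e,f$ at the same vertex we put $b(e,f)=p(e,f)/a(e)$, so that
\begin{equation}\label{eq:b}
b(e,f)+b(e,f')=1.
\end{equation}
These numbers will turn out to be scalar products of roots.

\begin{lemma}\label{lem:faces}
Every complex $2$-face is a rectangle, a triangle, or exceptional. At each of its corners $b(e,f)=b(f,e)$. This number is $0$ for a rectangle, and $1/s$ for a triangle or an exceptional face with sides of degree $s$.
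\end{lemma}

\begin{proof}
For a complex corner, Lemma \ref{lem:convex} gives $p(e,f)=a(e)-p(e,f')\geq0$. Now use \eqref{eq:toric} and Remark \ref{rem:exceptional}.
\end{proof}

We call a complex corner \emph{acute} if its face is not a rectangle. From the shape of triangles and exceptional faces we read off:
\begin{equation}\label{eq:closing}
\text{if $(e,f)$ is acute and $a(e)\geq a(f)$, then }t(\nabla_ef)=t(f).
\end{equation}

\begin{lemma}\label{lem:local}
Let $\{e,e'\}$ and $\{f,f'\}$ be distinct pairs at a vertex $z$. Then $a(e)=a(e')\leq3$, $a(f)=a(f')\leq3$, and one of the following holds.
\begin{enumerate}
\item All four edges have degree two, and the four complex corners between them lie in triangles.
\item One of the two pairs has degree one. After possibly interchanging $f$ and $f'$, we have $b(e,f)=b(e',f')=1$ and $b(e,f')=b(e',f)=0$.
\end{enumerate}
Edges of degree three occur only if $n=2$.
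\end{lemma}

\begin{proof}
By \eqref{eq:b} and Lemma \ref{lem:faces}, the values of $b$ on the four corners are either all $1/2$, or as in (2). In particular every edge lies in an acute corner, we always have $s\leq2$, and all degrees are at most four. Write $\lambda=\lambda(z)$, $\alpha=\alpha(e)$ and $\beta=\alpha(f)$.

Suppose that $a(f)=4$. Every acute corner containing $f$ is then of type $B$ with $s=2$ and diagonal $f$. As $b=1/2$ for such corners, all complex corners containing $f$ are of this kind. By Remark \ref{rem:exceptional}, the map $\gamma\mapsto2\beta-\gamma$ permutes the labels of the $2n-2$ edges at $z$ other than $f$ and $f'$. Summing these labels gives $(n-1)\lambda=(2n-2)\beta$, which is impossible. So there are no edges of degree four, and $b=1/2$ occurs only for triangles of degree two. This gives case (1).

Now let $b(e,f)=b(e',f')=1$. Each of these two corners contains an edge of degree one, so it remains to compare the degrees within the pairs. They agree if both faces are triangles. They also agree if one of the faces is of type $G$, by Remark \ref{rem:exceptional}. Otherwise we may assume that $(e,f)$ is of type $B$ with $a(e)=1$ and $a(f)=2$, and that $a(f')\leq2$. Let $g$ be the second side of this face at $z$, with label $2\beta-\alpha$. Then $b(g,f)=1$, and hence $b(g',f')=1$. If $a(f')=1$, then transporting $e'$ and $g'$ along $f'$ gives two edges with the proportional labels
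\[
(\lambda-\alpha)-(\lambda-\beta)=\beta-\alpha,\qquad(\lambda-2\beta+\alpha)-(\lambda-\beta)=\alpha-\beta.
\]
Therefore $a(f')=2$, and then $a(e')=1$.

Finally, if $a(f)=3$, then every other pair at $z$ contains an edge that forms a corner of type $G$ with $f$. Its label is $3\beta-\lambda$, so there is only one other pair.
\end{proof}

In particular $b$ is also symmetric on quaternionic corners, by \eqref{eq:sum}. The next lemma replaces the exclusion of diagonals in \cite[Lemma 7.4]{GL}, whose proof uses the GKM$_3$ condition.

\begin{lemma}\label{lem:diagonal}
A complex corner $(e,f)$ with $a(f)=1$ is acute if and only if $t(e)$ and $t(f)$ are joined by an edge of degree one.
\end{lemma}

\begin{proof}
If the corner is acute, its face contains such an edge. Conversely, suppose that $(e,f)$ is not acute, and that $h$ is an edge of degree one from $t(f)$ to $t(e)$. Let $z=i(e)$, $\lambda=\lambda(z)$ and $\delta=\alpha(h)$.

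Neither $(\bar e,\bar h)$ nor $(\bar f,h)$ is acute. Otherwise \eqref{eq:closing} and the absence of multiple edges would give $\nabla_{\bar e}\bar h=f$, respectively $\nabla_{\bar f}h=e$. Then $(e,f)$ would belong to the same face and be acute.

If $(\bar e,\bar h)$ were quaternionic, then $a(e)=a(h)=1$ and $-\alpha(e)-\delta=\lambda-\alpha(e)$. Thus $-\lambda=\delta=\alpha(e)-\alpha(f)$, which gives the contradiction $\alpha(f')=-\alpha(e)$. So $(\bar e,\bar h)$ lies in a rectangle, and transporting $\bar h$ along $\bar e$ shows that $-\delta$ is a label at $z$.

If $(\bar f,h)$ were quaternionic, then $\delta=\lambda$, which is not proportional to a label at $z$. So this corner lies in a rectangle too, and $\delta$ is a label at $z$. But $\delta$ and $-\delta$ cannot both be labels at $z$.
\end{proof}

\begin{proposition}\label{prop:parallel}
For all edges $e,f,g$ at a vertex we have $a(\nabla_ge)=a(e)$ and $b(\nabla_ge,\nabla_gf)=b(e,f)$.
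\end{proposition}

\begin{proof}
The first claim follows from Lemma \ref{lem:local} if $e\in\{g,g'\}$. Otherwise $e$ and $\nabla_ge$ are the two neighbors of $g$ in a rectangle, a triangle or an exceptional face, and these have equal degrees. The second claim now follows if $f\in\{e,e'\}$, and in case (1) of Lemma \ref{lem:local}.

In case (2) we may assume $a(f)=1$. We have to show that $(e,f)$ is acute if and only if $(\nabla_ge,\nabla_gf)$ is. We are free to replace $e$ by $e'$, or $f$ by $f'$, since this negates both statements. If $g$ belongs to one of the two pairs, we may thus assume $g\in\{e,f\}$, and then both corners lie in the same face. Otherwise $n\geq3$, so all degrees are at most two. We arrange that $(g,f)$ is acute, so that $t(\nabla_gf)=t(f)$ by \eqref{eq:closing}.

If $a(g)\geq a(e)$, we arrange that $(g,e)$ is acute as well. Then $t(\nabla_ge)=t(e)$, and the claim follows from Lemma \ref{lem:diagonal}.

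It remains to treat $a(g)=a(f)=1$ and $a(e)=2$. Here we arrange that $(g,e)$ lies in a rectangle. The triple $\bar g,\nabla_ge,\nabla_gf$ satisfies the same assumptions as $g,e,f$. So it suffices to rule out that $(e,f)$ lies in a rectangle while $(\nabla_ge,\nabla_gf)$ is acute. Suppose this happens, and put
\[
x=t(g),\quad y=t(f),\quad x_1=t(\nabla_eg)=t(\nabla_ge),\quad y_1=t(\nabla_ef).
\]
The two rectangles give $\kappa:=\lambda(x)-\lambda(y)=\lambda(x_1)-\lambda(y_1)$. By the previous case, applied to the transport along $e$, the corner $(\nabla_eg,\nabla_ef)$ is acute. So there is an edge of degree one from $x_1$ to $y_1$, and its label is $\kappa$. On the other hand, the face of $(\nabla_ge,\nabla_gf)$ is of type $B$, with diagonal $xx_1$ and side $xy$. The opposite side leaves $x_1$ with label $-\kappa$, a contradiction.
\end{proof}

The passage from local to global information uses the argument of Newman's diamond lemma \cite{Newman}.

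\begin{lemma}\label{lem:top}
There is a vertex $z_0$ of $X$ with $\lambda(z)\neq\lambda(z_0)$ for all $z\neq z_0$.
\end{lemma}

\begin{proof}
Choose $\xi\in\mft$ on which no label vanishes, and call $\langle\lambda(z),\xi\rangle$ the height of $z$. An edge $e$ ascends if and only if $\langle\alpha(e),\xi\rangle<0$. We show by descending induction on the height that all maximal ascending paths from $z$ end in the same vertex $m(z)$. For this we have to prove $m(t(e))=m(t(f))$ for any two ascending edges $e,f$ at $z$.

If $(e,f)$ is complex, the vertices of its face are those of a convex polygon whose sides are edges of $X$. Both $t(e)$ and $t(f)$ are joined to the highest vertex of this polygon by ascending paths, and the claim follows. If $f=e'$, then $\langle\lambda(z),\xi\rangle<0$. So any other pair at $z$ contains an ascending edge $g$, and $m(t(e))=m(t(g))=m(t(f))$.

The function $m$ agrees at the two ends of every edge, so it is constant. Its value is strictly higher than all other vertices.
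\end{proof}

We now construct the root system. Let $E=E_{z_0}$, and let $\hat V$ be the quotient of the real vector space with basis $E$ in which all sums $e+e'$ are identified with one vector $\theta$. The labels define a linear map $\varphi\colon\hat V\to\mft^*$ with $\varphi(\theta)=\lambda(z_0)$. By \eqref{eq:b}, $b$ extends to a symmetric bilinear form on $\hat V$ with $b(e,\theta)=1$ and $b(\theta,\theta)=2$. Let $\hat W$ be the group generated by the $b$-orthogonal reflections
\[
s_e(v)=v-a(e)b(e,v)\,e,\qquad e\in E.
\]
Paths starting at $z_0$ correspond to words $e_1\cdots e_l$ in $E$: in the $j$-th step we follow the edge obtained by transporting $e_j$ along the path traversed so far. Let $z$ be the end point, $\pi\colon E\to E_z$ the transport along the path, and $w=s_{e_1}\cdots s_{e_l}$. Proposition \ref{prop:parallel} and induction on $l$ give
\begin{equation}\label{eq:transport}
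\alpha(\pi f)=\varphi(wf)\quad\text{for }f\in E,\qquad\lambda(z)=\varphi(w\theta).
\end{equation}

\begin{lemma}\label{lem:definite}
The form $b$ is positive semidefinite, and $\varphi$ vanishes on its radical.
\end{lemma}

\begin{proof}
As $X$ is finite, \eqref{eq:transport} shows that $\Psi=\{\varphi\circ w\mid w\in\hat W\}$ is finite. Using any scalar product on $\mft^*$, define
\[
q(u,v)=\sum_{\psi\in\Psi}(\psi u,\psi v).
\]
This form is $\hat W$-invariant and positive semidefinite, and $\varphi$ vanishes on its radical. Invariance under $s_e$ gives $q(e,v)=c_e\,b(e,v)$ with $c_e=a(e)q(e,e)/2>0$. By symmetry, $c_e=c_f$ whenever $b(e,f)\neq0$. In both cases of Lemma \ref{lem:local} this connects all four edges; in case (2), note that $b(e,e')=-1$ if $a(e)=1$. So $q$ is a positive multiple of $b$.
\end{proof}

Let $V$ be the Euclidean space obtained by dividing out the radical. Let $S\subset V$ be the image of $E$ and $W\subset\mathrm O(V)$ the image of $\hat W$. We identify $S$ with $E$, which is possible since $\varphi$ separates the elements of $E$. Put
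\[
R=W\cdot(S\cup\{\pm\theta\}).
\]

\begin{lemma}\label{lem:roots}
$R$ is a reduced irreducible root system, $\theta$ is a long root, and $S\subset R_\theta$. Either $W$ is the Weyl group of $R$, or $R=C_{n+1}$ and $S=R_\theta$. In both cases $W$ is transitive on the long roots.
\end{lemma}

\begin{proof}
The set $S$ spans $V$ and its scalar products are rational, so $\ZZ S$ is a lattice. The coroots of the elements of $S\cup\{\pm\theta\}$ are integral on it. Hence $W$ preserves it, and all coroots of $R$ are integral on $R\subset\ZZ S$. The elements of $R$ have squared length $2$, $1$ or $2/3$. Thus $R$ is finite, and no element is twice another.

The reflection $s_\theta$ maps $\alpha\in S$ to $-\alpha'$, so it normalizes $W$ and preserves $R$. It follows that $R$ is invariant under the reflections in all its elements. It is irreducible because $(\alpha,\theta)=1$ for all $\alpha$ in the spanning set $S$.

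If some $\alpha\in S$ has degree one, then $\theta=s_\alpha\alpha'$, so $R=WS$ and $W$ is the Weyl group. Otherwise we are always in case (1) of Lemma \ref{lem:local}. Choose one root $\alpha_j$ from each pair. Then $\eps_0=\theta/2$ and the $\eps_j=\alpha_j-\theta/2$ are orthogonal and of equal length. Thus $S=\{\eps_0\pm\eps_j\}$, the group $W$ is the Weyl group of $D_{n+1}$, and $R=C_{n+1}$.
\end{proof}

The map $\varphi\colon V\to\mft^*$ need not be injective. The following substitute is enough.

\begin{lemma}\label{lem:nofolding}
If $u\in\mathrm O(V)$ preserves $R$ and $\varphi\circ u=\varphi$, then $u=1$.
\end{lemma}

\begin{proof}
By \eqref{eq:transport}, $\varphi$ vanishes on no root. So $u$ preserves the system of positive roots defined by a generic component of $\varphi$, and is a diagram automorphism. Suppose $u\neq1$. Then $R$ is $A_r$, $D_r$ or $E_6$, all degrees are one, and $W$ is the Weyl group. By Lemma \ref{lem:local}, $S$ contains two orthogonal roots. So $R\neq A_2$, and there is a simple root $\gamma$ orthogonal to $u\gamma$. It suffices to find $w\in W$ with $\gamma,u\gamma\in wS$, since by \eqref{eq:transport} two edges at one vertex would then have the same label.

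In $A_r$ and $E_6$ the roots orthogonal to a given root form an irreducible system, namely $A_{r-2}$, respectively $A_5$. Hence $W$ is transitive on ordered pairs of orthogonal roots, and we are done.

In $D_r$ we choose standard coordinates such that $\{\gamma,u\gamma\}=\{\eps_1\pm\eps_3\}$, and move $S$ into $R_{\eps_1+\eps_2}$ by an element of $W$. Each of its $n$ pairs then contains exactly one root $\eps_1\pm\eps_j$ with $3\leq j\leq r$. As $r\leq\dim\hat V=n+1$, both signs occur for some $j$. A permutation of the coordinates achieves $j=3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider two paths from $z_0$ to $z$, with data $(\pi_1,w_1)$ and $(\pi_2,w_2)$ as in \eqref{eq:transport}. By Proposition \ref{prop:parallel}, the permutation $\sigma=\pi_2^{-1}\pi_1$ of $S$ preserves scalar products and pairs. It therefore extends to an isometry of $V$ that fixes $\theta$ and preserves $R$. We have $\varphi\circ w_1=\varphi\circ w_2\sigma$, so $w_1=w_2\sigma$ on $V$ by Lemma \ref{lem:nofolding}.

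We may therefore assign the long root $w\theta$ to the vertex $z$, and the root $w\alpha$ to the edge $\pi\alpha$, independently of the path. The end point of this edge is assigned $ws_\alpha\theta=s_{w\alpha}w\theta$. So we obtain a map of graphs $\rho\colon X\to X(R)$ that preserves pairs, and composing it with $\varphi$ returns the weights and labels of $X$.

If $w\in W$ fixes $\theta$, then a corresponding path ends in a vertex of weight $\lambda(z_0)$. This vertex is $z_0$ by Lemma \ref{lem:top}. Comparison with the constant path gives $wS=S$. Lemmas \ref{lem:roots} and \ref{lem:transitive} now show that $S=R_\theta$. Hence $\rho$ is a surjective covering. Its fiber over $\theta$ is $\{z_0\}$, so it is an isomorphism. As $\varphi(\ZZ R)=\varphi(\ZZ S)\subset\Lambda$, we have $X\cong X(R,\varphi)$.

If $\tilde\Gamma$ is disconnected, then $\Gamma\cong X$. Otherwise $\Gamma=X/\tau$, where the deck transformation $\tau$ reverses all labels and weights. The composition of $\tau$ with the automorphism $-1$ of $X(R,\varphi)$ preserves labels and weights. It therefore fixes $z_0$, and then every edge and vertex. So $\Gamma\cong\Gamma(R,\varphi)$.
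\end{proof}

\begin{corollary}\label{cor:gkm3}
Let $\Gamma$ be a GKM$_3$ graph of valence at least four with a quaternionic structure. Assume that the quaternionic $2$-faces of $\Gamma$ have at most three edges and its complex $2$-faces at most four. Then $\Gamma$ is the GKM graph of a torus action on one of the spaces
\begin{gather*}
\HH P^n,\qquad\Gr_2(\CC^{n+2}),\qquad\widetilde{\Gr}_4(\RR^{2r})\ \ (r\geq4),\\
E_6/\mathrm{SU}(6)\mathrm{Sp}(1),\qquad E_7/\mathrm{Spin}(12)\mathrm{Sp}(1),\qquad E_8/E_7\mathrm{Sp}(1)
\end{gather*}
by quaternion-K\"ahler automorphisms. All these spaces occur.
\end{corollary}

\begin{proof}
A quaternionic face of $\Gamma$ of length $\ell$ lifts to a path in $X$ with $\alpha_{j+\ell}=\epsilon\alpha_j$ for a sign $\epsilon$, and with $\alpha_{j-1}+\alpha_{j+1}=(2-a(e_j))\alpha_j$. Comparing coefficients gives $a(e_j)=2$ if $\ell=2$, and $a(e_j)=2+\epsilon$ if $\ell=3$. So $\Gamma$ is positive.

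By the GKM$_3$ condition, the weights along a complex face of $X$ lie in an affine plane that misses the origin. The face therefore maps injectively to $\Gamma$. It has three or four edges and is thus toric. Now Theorem \ref{thm:main} applies. Proposition \ref{prop:wolf} excludes $X(R,\varphi)$ and the types $B$, $F$ and $G$, and shows that the other types occur.
\end{proof}

\section{Torus actions on symplectic twistor spaces}

We finally describe a situation in which the assumption on the complex faces holds automatically. Given a two-dimensional subspace $\Pi\subset\mft^*$, consider the subgraph of $X$ formed by the edges with labels in $\Pi$. Its connected components are invariant under the connection, hence regular. We call those of valence at least two \emph{planar components}. A positive graph is \emph{tight} if, for generic $\xi\in\mft$, the height $\langle\lambda,\xi\rangle$ has only one local maximum on each planar component. Conditions of this kind go back to \cite{GZ}.

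\begin{theorem}\label{thm:tight}
Let $\Gamma$ be a positive and tight GKM graph of valence at least four with a quaternionic structure. Assume that any three linearly dependent labels at a vertex of $X$ lie on an affine line. Then the conclusion of Theorem \ref{thm:main} holds.
\end{theorem}

\begin{proof}
We fix a quaternionic connection and verify the assumption of Theorem \ref{thm:main}. Every $2$-face lies in a planar component $F$. At each vertex $z$, the labels of $F$ lie on a line that misses the origin. We call the two outermost ones, and their edges, \emph{extremal}.

If a generic $\xi$ is positive on the extremal labels at $z$, then $z$ is a local maximum on $F$, hence the unique global one. So $\lambda$ is injective on $F$, and $\lambda(F)\subset\lambda(z)-C_z$, where $C_z$ is the cone spanned by the extremal labels. Thus the weights of $F$ are the vertices of a convex polygon $P$ whose sides are the extremal edges.

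Transport along an edge $e$ of $F$ is the projection parallel to $\alpha(e)$ from one line of labels to the next. It follows that the connection on $F$ is determined by the labels and preserves extremal edges, and that $p(e,f)$ is an affine function of $\alpha(f)$. In particular $\partial P$ is a toric $2$-face. This settles the case that $F$ is $2$-valent.

Next we show that $p(e,f)\leq a(e)$ for all corners of $F$. If $f$ is extremal, this holds because the point \eqref{eq:point} lies in $P\subset\lambda(z)-C_z$. If $e$ is not extremal, it follows for all $f$ by affine interpolation. If $e$ is extremal, we interpolate between the other extremal edge and $p(e,e)=2$. This gives the claim directly if $a(e)\geq2$, and gives $p(e,f)<2$ if $a(e)=1$. Since $F$ was arbitrary, \eqref{eq:sum} yields $p(e,f)\geq0$ for every complex corner of $X$.

Now let $F$ have valence $k\geq3$, and let $\alpha,\beta$ be the extremal labels at $z$. The labels of $F$ at $z$ have the form $\alpha+\frac jD(\beta-\alpha)$, where the integers $0\leq j\leq D$ that occur have greatest common divisor one. Here $D\geq k-1\geq2$ is the index of $\ZZ\alpha+\ZZ\beta$ in the lattice spanned by all these labels. Both lattices, and hence $D$, are independent of $z$. For the edge $e$ labelled $\alpha$, the integers $p(e,\cdot)$ have the form $2+cj$, which forces $c\in\ZZ$. So all self-intersection numbers of $\partial P$ are congruent to $2$ modulo $D$. By \eqref{eq:toric} there are two possibilities. In both we use that $k$ is even if $\partial P$ is quaternionic, since then $\lambda(z)\in\Pi$.

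\emph{$P$ is a quadrangle and $D=2$.} Then $k=3$, so $\partial P$ is complex, and it is a rectangle since $p\geq0$. The third edge at $z$ is the diagonal, with label $(\alpha+\beta)/2$. Hence the sides have a common degree $s$ and the diagonals have degree $2s$. Transport along a side takes diagonals to diagonals, and transport along a diagonal preserves each of the two half-planes it bounds. So the remaining $2$-face of $F$ is of type $B$.

\emph{$P$ has $\ell\geq5$ vertices and $D=3$.} Then $\partial P$ has a negative self-intersection number, so it is quaternionic and $k=4$. The numbers $p_j=a(e_j)-2$ are at least $-1$ and congruent to $-1$ modulo $3$, and their sum is $12-3\ell$. This forces $\ell=6$ and $a(e_j)=1$ for all $j$. So $P$ is an affinely regular hexagon with center $\lambda(z)-\alpha-\beta=0$. The other two labels at $z$ are $(2\alpha+\beta)/3$ and $(\alpha+2\beta)/3$, and they belong to the two short diagonals. Hence $F$ is a graph $X(G_2,\varphi)$, and Proposition \ref{prop:wolf} applies to its complex faces.
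\end{proof}

Recall that the twistor space $Z$ of an almost quaternionic manifold $(M,Q)$ is the sphere bundle of complex structures in $Q$. It has a natural almost complex structure $J^Q$, which is preserved by automorphisms, see \cite[Section 2 and Remark 4.7]{GL}. We call $Z$ \emph{monotone symplectic} if $J^Q$ is tamed by a symplectic form whose class is a positive multiple of $c_1(Z)$. This holds for the Wolf spaces. It persists under small deformations of $Q$, as no integrability is required.

\begin{corollary}\label{cor:symplectic}
Let $M$ be a compact connected almost quaternionic manifold of dimension $4n\geq8$ with monotone symplectic twistor space. Consider a GKM action on $M$ by automorphisms. Assume that at each fixed point $v$, any three linearly dependent weights, taken with respect to an invariant complex structure in $Q_v$, lie on an affine line. Then the GKM graph is that of a torus action on a Wolf space. In particular, $M$ has the rational cohomology ring of this Wolf space.
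\end{corollary}

\begin{proof}
After averaging, the symplectic form is invariant. The action on $Z$ is Hamiltonian, since $b_1(Z)=b_1(M)=0$. The fixed points of $Z$ are the vertices of $\tilde\Gamma$. By \cite[Proposition 4.1]{GL}, the weights at $z$ are the labels $\alpha(e)$, $e\in E_z$, and the vertical weight $\lambda(z)$. Their sum is $(n+1)\lambda(z)$. By localization, $c_1(Z)$ evaluates to $(n+1)a(e)$ on the $J^Q$-holomorphic sphere of an edge $e$. So $\Gamma$ is positive.

Let $F$ be a planar component for the plane $\Pi$. It lies in a component $N$ of the fixed point set of the subtorus annihilated by $\Pi$. The weights of $N$ at a vertex $z$ of $F$ are the labels of $F$, together with $\lambda(z)$ if $\lambda(z)\in\Pi$. In that case $\lambda(z)$ is the sum of two labels of $F$. So at a local maximum of $\langle\lambda,\xi\rangle$ on $F$, all weights of $N$ are positive on $\xi$. There is only one such point, because a component of the moment map of a compact connected Hamiltonian manifold has a unique local minimum and a unique local maximum \cite{Atiyah}. Hence $\Gamma$ is tight.

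The same argument applied to $Z$ itself shows that the height has only one local maximum on $\tilde\Gamma$, so $\tilde\Gamma$ is connected. By Theorem \ref{thm:tight}, $\Gamma\cong\Gamma(R,\varphi)$. The graph determines the rational cohomology ring by \cite{GKM}, see \cite[Propositions 3.2 and 3.7]{GL}.
\end{proof}

\begin{remark}
The collinearity assumption is vacuous for GKM$_3$ actions. It also holds if at each fixed point $v$ some element of $\mft$ acts on $T_vM$ as a complex structure in $Q_v$, as for the maximal torus of any Wolf space. It is not needed in Theorem \ref{thm:main}. Whether it can be removed from Theorem \ref{thm:tight} and Corollary \ref{cor:symplectic} remains open.
\end{remark}

\end{document}
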